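\documentclass{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\GamL}{\Gamma\mathrm{L}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem*{convention}{Convention}

\title{The diameter of relative character degree graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $N$ be a normal subgroup of a finite group $G$. Isaacs studied the common divisor graph on the degrees of the irreducible characters of $G$ whose kernels do not contain $N$. We prove that every connected component of this graph has diameter at most three. The bound is sharp, and no hypothesis on $G$ or $N$ is needed. We also show that, for a solvable group, the graphs on the $\pi$-degrees and on the height zero degrees of a block have components of diameter at most four.
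\end{abstract}

\maketitle

\section{Introduction}
In 1988 Manz, Staszewski and Willems \cite{MSW} proved that the character degrees of a finite group cannot be split into more than three mutually coprime families. More precisely, let $\cd(G)$ be the set of degrees of the complex irreducible characters of $G$. Let $\Gamma(G)$ be the graph on $\cd(G)\setminus\{1\}$ in which two distinct numbers are adjacent if they are not coprime. Then $\Gamma(G)$ has at most three connected components. In 2004, McVey \cite{McV1,McV2} obtained the sharp bound three for the diameter. We refer to \cite{Lewis} for a survey.

Isaacs and Knutson \cite{IK} proposed to study a normal subgroup $N$ of $G$ through the sets
\[
\Irr(G|N)=\{\chi\in\Irr(G)\colon N\not\leq\ker\chi\},\qquad
\cd(G|N)=\{\chi(1)\colon\chi\in\Irr(G|N)\}.
\]
The subgraph $\Gamma(G|N)$ of $\Gamma(G)$ induced on $\cd(G|N)\setminus\{1\}$ is the \emph{relative degree graph}. Note that $\Gamma(G|G')=\Gamma(G)$. Isaacs \cite{Is04} showed that $\Gamma(G|N)$ has at most two components if $N\leq G'$ is not perfect, and he bounded their diameters when $N$ is solvable. Moret\'o \cite{Mo} proved a strong form of a conjecture of Isaacs: if the graph is disconnected, then $G/N$ is solvable.

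This leaves the problem of finding the best bound for the diameter of $\Gamma(G|N)$. To our knowledge, the best bound for solvable $N$ has been four, and it has been open whether McVey's bound holds for all normal subgroups. Theorem~\ref{thm:main} shows that it does. The difficulty is that a path in $\Gamma(G)$ may pass through degrees of $G/N$ that have no substitute in $\cd(G|N)$. Moreover, $G/N$ is arbitrary even when $N$ is solvable.

In Section~\ref{sec:chief} we construct common neighbours by multiplying a character by the linear characters of a chief factor. The use of products of orbits to bound distances goes back to Bertram, Herzog and Mann \cite{BHM} and to Isaacs and Praeger \cite{IP}. The version for characters is standard Clifford theory, in the spirit of \cite{Is04}. We combine it with a theorem of Dolfi, Guralnick, Praeger and Spiga \cite{DGPS} on coprime orbits.

In Section~\ref{sec:general} we give two examples and reduce the problem, by known results, to solvable $N\leq G'$. That case is the heart of the paper and is settled in Section~\ref{sec:solvable}. Two vertices at distance four force a semilinear action on a chief factor, by a theorem of Casolo \cite{Cas}. We show that this action preserves no bilinear form, and that this is incompatible with the chief factors further down.

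Finally, Section~\ref{sec:pi} treats the graph on $\pi$-degrees of Lewis, McVey, Moret\'o and Sanus \cite{LMMS}. It has an application to blocks, whose degree graphs were considered by Moret\'o and Sanus \cite{MS}. Here we obtain the bound four for solvable groups. We do not know whether this second bound is sharp.

\section{Preliminaries}
All groups are finite. Our notation follows \cite{CTFG}, and we use Clifford's and Gallagher's theorems freely. If $M\trianglelefteq G$ and $\theta\in\Irr(M)$, then $G_\theta$ is the stabilizer of $\theta$, and $\Irr(G|\theta)$ is the set of irreducible characters of $G$ lying over $\theta$. For an abelian group $A$ we write $\widehat A=\Irr(A)$. For a prime $s$, the subgroup generated by the $s$-elements of $G$ is denoted by $O^{s'}(G)$.

We will often use the following criterion \cite[Theorem 6.26]{CTFG}. A $G$-invariant linear character of $M$ extends to $G$ if, for every prime $t$ dividing its order, it extends to the preimage of a Sylow $t$-subgroup of $G/M$.

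The next five results are our only uses of the classification of finite simple groups.

\begin{thm}[McVey \cite{McV1,McV2}, see also \cite{Lewis}]\label{thm:mcvey}
Every connected component of $\Gamma(G)$ has diameter at most three.
\end{thm}

\begin{thm}[Bianchi--Chillag--Lewis--Pacifici \cite{BCLP}]\label{thm:bclp}
A non-abelian minimal normal subgroup of $G$ has a non-linear irreducible character that extends to $G$.
\end{thm}

\begin{thm}[It\^o--Michler \cite{Mi}]\label{thm:ito}
If a prime $t$ divides no member of $\cd(G)$, then $G$ has a normal abelian Sylow $t$-subgroup.
\end{thm}

\begin{thm}[Dolfi--Guralnick--Praeger--Spiga \cite{DGPS}]\label{thm:dgps}
Let $V$ be a non-trivial irreducible module for a finite group over a field. Then the orbit sizes of any two non-zero vectors of $V$ have a common prime divisor.
\end{thm}

Recall that $\GamL_1(q^n)$ is the group of maps $x\mapsto ax^\sigma$ of $\F_{q^n}$, where $a\neq0$ and $\sigma$ is a field automorphism.

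\begin{thm}[Casolo \cite{Cas}]\label{thm:casolo}
Let $q$ be a prime, let $V$ be a faithful irreducible $H$-module of order $q^n$, and let $s\neq q$ be a prime dividing $|H|$. Suppose that the stabilizer of every non-zero vector contains a Sylow $s$-subgroup of $H$ as a normal subgroup. Then $V$ can be identified with $\F_{q^n}$ in such a way that $H\leq\GamL_1(q^n)$.
\end{thm}

For $M\trianglelefteq G$ and $\theta\in\Irr(M)$ we set
\[
g(\theta)=\gcd\{\chi(1)\colon\chi\in\Irr(G|\theta)\}.
\]
Then $|G:G_\theta|\,\theta(1)$ divides $g(\theta)$. If $\varphi$ is an irreducible character of a larger normal subgroup and lies over $\theta$, then $g(\theta)$ divides $g(\varphi)$.

\begin{lem}\label{lem:g}
Let $M\trianglelefteq G$ and $\theta\in\Irr(M)$.
\begin{enumerate}
\item A prime $t$ does not divide $g(\theta)$ if and only if $t\nmid\theta(1)$ and $\theta$ extends to a subgroup $P$ such that $P/M$ is a Sylow $t$-subgroup of $G/M$. In this case $\theta$ extends to every such $P$ contained in $G_\theta$.
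\item If $g(\theta)=1$, then $\theta$ extends to a linear character of $G$. In particular, $g(\theta)>1$ if $M\leq G'$ and $\theta\neq1$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\chi\in\Irr(G|\theta)$ have degree prime to $t$, and let $P/M$ be a Sylow $t$-subgroup of $G/M$. Some irreducible constituent of $\chi_P$ has degree prime to $t$. It restricts irreducibly to $M$, so it extends a conjugate of $\theta$. Conversely, if $t\nmid\theta(1)$ and $\xi$ extends $\theta$ to $P$, then $\xi^G$ has degree prime to $t$, and so does one of its irreducible constituents. The last claim of (1) is Sylow's theorem in $G_\theta/M$. Part (2) follows from (1) and the extension criterion.
\end{proof}

\section{Chief factors and products of characters}\label{sec:chief}
This section attaches an integer $m(\lambda)>1$ to each non-trivial character $\lambda$ of a chief factor. We then produce character degrees that are divisible both by $m(\lambda)$ and by $g(\theta)$, where $\theta$ lies below that factor.

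\begin{convention}
In this section, $N$ is a solvable normal subgroup of $G$ with $N\leq G'$, and $A=X/K$ is a chief factor of $G$ with $X\leq N$. The prime $q$ dividing $|A|$ is called the characteristic of $A$.
\end{convention}

\begin{defn}
Let $1\neq\lambda\in\widehat A$. We set $m(\lambda)=q$ if $G$ centralizes $A$, and $m(\lambda)=|G:G_\lambda|$ otherwise.
\end{defn}

\begin{lem}\label{lem:m}
Let $\lambda,\mu\in\widehat A$ be non-trivial. Then $m(\lambda)$ divides $g(\lambda)$, and $\gcd(m(\lambda),m(\mu))>1$.
\end{lem}
\begin{proof}
If $A$ is not central, apply Theorem~\ref{thm:dgps} to $\widehat A$. Suppose that $A$ is central. If $P/X$ is a $q'$-subgroup of $G/X$, then $A$ is a direct factor of $P/K$, so $\lambda$ extends to $P$. By Lemma~\ref{lem:g}, $g(\lambda)$ is a power of $q$ greater than one.
\end{proof}

\begin{defn}
For $\chi\in\Irr(G|N)$, let $K_\chi=N\cap\ker\chi$. A \emph{base} of $\chi$ is a pair $(Y/K_\chi,\lambda)$, where $Y/K_\chi$ is a chief factor of $G$ with $Y\leq N$, and $\lambda$ is an irreducible constituent of $\chi_Y$.
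\end{defn}

In a base, $\lambda\neq1$ and $m(\lambda)$ divides $\chi(1)$. Thus Lemma~\ref{lem:m} has the following consequence.

\begin{cor}\label{cor:kernel}
If $\chi,\psi\in\Irr(G|N)$ and $K_\chi=K_\psi$, then $\gcd(\chi(1),\psi(1))>1$.
\end{cor}

The next proposition is our way of multiplying the orbit of $\theta$ by the orbit of $\lambda$.

\begin{pro}\label{pro:product}
Let $\theta\in\Irr(K)$ with $q\nmid g(\theta)$. Then $\theta$ has a $G_\theta$-invariant extension $\theta_0\in\Irr(X)$ with $q\nmid g(\theta_0)$. For every $1\neq\lambda\in\widehat A$, the stabilizer of $\theta_0\lambda$ is $G_\theta\cap G_\lambda$, and both $g(\theta)$ and $m(\lambda)$ divide $g(\theta_0\lambda)$.
\end{pro}
\begin{proof}
By Lemma~\ref{lem:g}, $q\nmid\theta(1)$ and $\theta$ extends to a subgroup $Q$ such that $Q/K$ is a Sylow $q$-subgroup of $G/K$. Thus $X\leq Q\leq G_\theta$. The $q$-part of the linear character $\det\theta$ extends to $Q$. Hence it extends to a linear character $\delta$ of $G_\theta$, which we may take of $q$-power order.

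The linear characters $\mu$ of $Q/K$ act regularly, by multiplication, on the extensions of $\theta$ to $Q$. This multiplies the determinant by $\mu^{\theta(1)}$. As $q\nmid\theta(1)$, exactly one extension $\xi$ has a determinant with $q$-part $\delta_Q$. For the same reason, $\theta_0=\xi_X$ is the only extension of $\theta$ to $X$ whose determinant has $q$-part $\delta_X$. So $\theta_0$ is $G_\theta$-invariant, and $q\nmid g(\theta_0)$ by Lemma~\ref{lem:g}.

An element fixing $\theta_0\lambda$ fixes $\theta$, hence $\theta_0$, and hence $\lambda$. This gives the stabilizer. Clearly $g(\theta)$ divides $g(\theta_0\lambda)$, and so does $|G:G_\lambda|$.

It remains to show that $q$ divides $g(\theta_0\lambda)$ when $A$ is central. If not, then $\theta_0\lambda$ extends to $Q$. The extension has the form $\xi\mu$ for a linear character $\mu$ of $Q/K$, and $\mu_X=\lambda$. Then $q\nmid g(\lambda)$, contrary to Lemma~\ref{lem:m}.
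\end{proof}

\section{Relative degree graphs: Generalities}\label{sec:general}
Here we compare $\Gamma(G|N)$ with $\Gamma(G)$. In two situations, deleting the vertices outside $\cd(G|N)$ does not change any distance.

\begin{pro}\label{pro:reduction}
Let $N\trianglelefteq G$. If $N\not\leq G'$ or $N$ is not solvable, then every connected component of $\Gamma(G|N)$ has diameter at most three.
\end{pro}
\begin{proof}
We claim that, for each $\beta\in\Irr(G/N)$, some multiple of $\beta(1)$ lies in $\cd(G|N)$. If $N\not\leq G'$, let $\xi$ be a linear character of $G$ that is non-trivial on $N$. If $N$ is not solvable, take a non-abelian chief factor $X/K$ with $X\leq N$, and let $\xi\in\Irr(G)$ extend a non-linear irreducible character of $X/K$ (Theorem~\ref{thm:bclp}). In both cases $\xi\beta\in\Irr(G|N)$, which proves the claim.

So, in a path of $\Gamma(G)$ between two vertices of $\Gamma(G|N)$, every inner vertex can be replaced by a multiple that lies in $\cd(G|N)$. Now apply Theorem~\ref{thm:mcvey}.
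\end{proof}

This argument fails for solvable $N\leq G'$.

\begin{exa}
Let $E$ be the extraspecial group of order $32$ that has an automorphism of order $5$. Let $G$ be the central product of $\mathrm{GL}_2(3)$ and $E\rtimes C_5$, and let $N=Q_8\leq\mathrm{GL}_2(3)$. The irreducible characters that are non-trivial on $Z(N)$ have degrees $8$ and $16$. Moreover, $G/Z(N)\cong S_4\times(C_2^4\rtimes C_5)$. Hence
\[
\cd(G|N)=\{3,15,8,16\},\qquad \cd(G/N)=\{1,2,5,10\}.
\]
The vertices $3$ and $8$ are connected in $\Gamma(G)$, but not in $\Gamma(G|N)$.
\end{exa}

The next example shows that no bound smaller than three is possible.

\begin{exa}\label{exa:sharp}
Let $G=S_4\times P$, where $P$ is non-abelian of order $125$, and let $N=A_4\times1$. Then $\Gamma(G|N)$ is the path with consecutive vertices $2,10,15,3$.
\end{exa}

\section{Relative degree graphs: Solvable normal subgroups}\label{sec:solvable}
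In this section we assume that two vertices are at distance four, and we derive a contradiction. We first determine the action of $G$ on one chief factor, and then examine the characters below it.

\begin{convention}
Until the end of the proof of Proposition~\ref{pro:solvable}, $N\leq G'$ is a solvable normal subgroup of $G$. The degrees of $\chi_0,\dots,\chi_4\in\Irr(G|N)$ form a shortest path from $\chi_0(1)$ to $\chi_4(1)$ in $\Gamma(G|N)$. By Corollary~\ref{cor:kernel} we may assume, after reversing the path if necessary, that $K=K_{\chi_0}$ is not contained in $\ker\chi_4$.

We fix a base $(A,\lambda_0)$ of $\chi_0$, where $A=X/K$ has order $q^n$ and $q$ is prime. We also fix a prime $s$ dividing both $\chi_2(1)$ and $\chi_3(1)$.
\end{convention}

Let $\alpha$ be the set of primes dividing some vertex at distance at most one from $\chi_0(1)$. Define $\omega$ in the same way for $\chi_4(1)$. Then $\alpha\cap\omega=\emptyset$ and $s\in\omega$. Since $m(\lambda_0)$ divides $\chi_0(1)$, Lemma~\ref{lem:m} gives, for every $1\neq\lambda\in\widehat A$:
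\begin{equation}\label{eq:alpha}
\text{every vertex divisible by $m(\lambda)$ is an $\alpha$-number.}
\end{equation}
We call $\theta\in\Irr(K)$ \emph{heavy} if $q$ divides $g(\theta)$, and \emph{light} otherwise.

\begin{lem}\label{lem:dichotomy}
The following hold.
\begin{enumerate}
\item If $\theta$ is light, then $g(\theta)$ is an $\alpha$-number.
\item Heavy characters exist, and $q$ divides $\chi_4(1)$. If $\theta$ is heavy, then the degree of every member of $\Irr(G|\theta)$ is an $\omega$-number.
\item We have $s\neq q$, and $G/K$ has no normal abelian Sylow $s$-subgroup.
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) is clear for $\theta=1$. Otherwise it follows from Proposition~\ref{pro:product} and \eqref{eq:alpha}.

Let $\theta$ be an irreducible constituent of $(\chi_4)_K$. Then $\theta\neq1$, so $g(\theta)$ is an $\omega$-number greater than one. By (1), $\theta$ is heavy, so $q$ divides $\chi_4(1)$. Thus every vertex divisible by $q$ is an $\omega$-number, and (2) follows.

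As $\chi_2(1)$ and $\chi_4(1)$ are coprime, $q\nmid\chi_2(1)$. In particular $s\neq q$. Now let $\theta$ be an irreducible constituent of $(\chi_2)_K$. It is light, so $s\nmid g(\theta)$. Suppose that $S/K$ is a normal abelian Sylow $s$-subgroup of $G/K$. Then $\theta$ extends to $S$, and every member of $\Irr(S|\theta)$ has degree $\theta(1)$. Hence $\chi_2(1)$ divides $|G:S|\,\theta(1)$, which is prime to $s$. This is a contradiction.
\end{proof}

Write $C=C_G(A)$, $H=G/C$ and $U=O^{s'}(G)$.

\begin{lem}\label{lem:sylow}
The following hold.
\begin{enumerate}
\item For $1\neq\lambda\in\widehat A$, the group $G_\lambda/X$ contains a Sylow $s$-subgroup of $G/X$ as a normal subgroup. Every Sylow $s$-subgroup of $G/X$ arises in this way.
\item The group $C/X$ has a normal Sylow $q$-subgroup $W/X$, and $U$ centralizes it.
\item The prime $s$ divides $|H|$.
\end{enumerate}
\end{lem}
\begin{proof}
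By \eqref{eq:alpha}, the degrees in $\Irr(G|\lambda)$ are prime to $qs$. Since $\lambda$ has order $q$, it extends to $G_\lambda$ by Lemma~\ref{lem:g} and the extension criterion. So these degrees are the numbers $|G:G_\lambda|\,h$ with $h\in\cd(G_\lambda/X)$. By Theorem~\ref{thm:ito}, $G_\lambda/X$ has normal abelian Sylow subgroups for $q$ and for $s$. They are Sylow subgroups of $G/X$, and (1) follows by conjugation.

As $C\leq G_\lambda$, the Sylow $q$-subgroup $W/X$ of $C/X$ is normal in $C/X$, and hence in $G/X$. It commutes with the normal Sylow $s$-subgroup of each $G_\lambda/X$. This proves (2).

If $s\nmid|H|$, then $C/X$ contains every Sylow $s$-subgroup of $G/X$. By (1) there is only one, say $S/X$, and it is abelian. Since $S$ centralizes $A$, the group $S/K$ is the direct product of $A$ and an abelian $s$-group. This contradicts Lemma~\ref{lem:dichotomy}(3).
\end{proof}

By Theorem~\ref{thm:casolo}, we may identify $\widehat A$ with $\F_{q^n}$ so that $H\leq\GamL_1(q^n)$. Let
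\[
D=(UC/C)\cap\F_{q^n}^{\times}.
\]
This is a cyclic normal subgroup of $H$ that acts semiregularly on the non-trivial elements of $\widehat A$. So $|D|$ divides $|G:G_{\lambda_0}|$, and $D$ is an $\alpha$-group.

\begin{lem}\label{lem:torus}
We have $n\geq3$. Moreover, every subgroup $T\leq G$ whose index is an $\omega$-number contains a $q'$-element $u\in U$ whose image in $H$ generates $D$. Such an element acts irreducibly and without non-trivial fixed points on $A$ and on $\widehat A$. It preserves no non-zero $\F_q$-bilinear form on $A$.
\end{lem}
\begin{proof}
Let $S$ be a Sylow $s$-subgroup of $H$, and let $e=|S|>1$. As $S$ fixes a non-zero vector, it is conjugate in $\GamL_1(q^n)$ to a group of field automorphisms. So $e$ divides $n$, and $S$ fixes exactly $q^{n/e}$ vectors. Each non-zero vector is fixed by exactly one Sylow $s$-subgroup of $H$. The number of these subgroups is therefore
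\[
d=\frac{q^n-1}{q^{n/e}-1}=1+q^{n/e}+\dots+q^{(e-1)n/e}.
\]
If $s=2$, then $q$ is odd and $e$ is even, so $d$ is even. This contradicts Sylow's theorem. Thus $n\geq e\geq3$, and $d>q^{n/2}+1$.

Since $H/(H\cap\F_{q^n}^\times)$ is abelian, $UC/C=O^{s'}(H)=SD$. Hence $d$ divides $|D|$, and
\begin{equation}\label{eq:large}
|D|>q^{n/2}+1.
\end{equation}
Let $\zeta$ generate $D$. By \eqref{eq:large}, $\zeta$ lies in no proper subfield. So it acts irreducibly and non-trivially on $\widehat A$, and hence on $A$. Its eigenvalues on $A$ are the elements $\zeta^{-q^i}$. If it preserved a non-zero bilinear form, then two eigenvalues, not necessarily distinct, would have product one. This would give
\[
\zeta^{1+q^j}=1=\zeta^{1+q^{n-j}}
\]
for some $0\leq j<n$, contrary to \eqref{eq:large}.

Finally, $|U:U\cap T|$ divides $|G:T|$. So the image of $U\cap T$ in $UC/C$ contains the normal $\alpha$-subgroup $D$. Take for $u$ the $q'$-part of a preimage of $\zeta$ in $U\cap T$.
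\end{proof}

The absence of invariant forms has a strong effect on the heavy characters.

\begin{lem}\label{lem:heavy}
If $\theta\in\Irr(K)$ is heavy, then no element of $X\setminus K$ fixes $\theta$.
\end{lem}
\begin{proof}
Let $T=G_\theta$. Its index is an $\omega$-number, so we can choose $u\in T$ as in Lemma~\ref{lem:torus}.Suppose that $T\cap X>K$. As $u$ is irreducible on $A$, we have $X\leq T$. The commutator of the factor set associated with $\theta$ is a $T$-invariant bilinear form on $A$, so it is trivial. A symmetric factor set of an abelian group is a coboundary. Therefore $\theta$ extends to $X$. Let $\mathcal E$ be the set of extensions. Then $\widehat A$ acts regularly on $\mathcal E$ by multiplication.

An element $c\in C\cap T$ fixes $\widehat A$ pointwise. So it acts on $\mathcal E$ as multiplication by some $\tau(c)\in\widehat A$. The map
\[
\tau\colon(C\cap T)/X\to\widehat A
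\]
is a $T$-equivariant homomorphism. Its image is a $q$-group, and so equals the image of $(W\cap T)/X$. By Lemma~\ref{lem:sylow}(2), $u$ fixes this image pointwise. Hence $\tau$ is trivial.

It follows that $TC/C$ acts on $\mathcal E$. By Lemma~\ref{lem:dichotomy}(2), its orbit sizes are $\omega$-numbers. So its normal $\alpha$-subgroup $D$ acts trivially on $\mathcal E$. But then $D$ acts trivially on $\widehat A$, a contradiction.
\end{proof}

The light characters, in contrast, have large stabilizers.

\begin{lem}\label{lem:light}
Every light character is fixed by $U$.
\end{lem}
\begin{proof}
Let $\theta\neq1$ be light, and let $1\neq\lambda\in\widehat A$. By Proposition~\ref{pro:product} and \eqref{eq:alpha}, the subgroup $G_\theta\cap G_\lambda$ contains $X$ and has index prime to $s$. So $G_\theta/X$ contains the normal Sylow $s$-subgroup of $G_\lambda/X$. Letting $\lambda$ vary and using Lemma~\ref{lem:sylow}(1), we see that $G_\theta$ contains every $s$-element of $G$.
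\end{proof}

We now play the last two lemmas against each other, at the first chief factor where heavy characters appear.

\begin{pro}\label{pro:solvable}
No path as in the convention exists.
\end{pro}
\begin{proof}
Choose $L\trianglelefteq G$, with $L\leq K$, maximal such that $\Irr(K/L)$ contains a heavy character $\theta_1$. Then $L<K$. Let $V=M/L$ be a chief factor of $G$ with $M\leq K$. By the choice of $L$, all irreducible characters of $K/M$ are light. So $\theta_1$ lies over some $1\neq\mu_1\in\widehat V$, and $m(\mu_1)$ is an $\omega$-number.

Let $1\neq\mu\in\widehat V$ and $\theta\in\Irr(K|\mu)$. By Lemma~\ref{lem:m}, $m(\mu)$ has a prime divisor in $\omega$, and so does $g(\theta)$. Lemma~\ref{lem:dichotomy}(1) now shows that
\begin{equation}\label{eq:allheavy}
\text{every $\theta\in\Irr(K|\mu)$ is heavy, for all $1\neq\mu\in\widehat V$.}
\end{equation}
In particular, $|G:G_\mu|$ is an $\omega$-number.

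Light characters extend to $X$, and $X/K$ is abelian. Hence all character degrees of $X/M$ are $\alpha$-numbers. By Theorem~\ref{thm:ito}, $X/M$ has a normal abelian Sylow $q$-subgroup $Q/M$ and a normal Sylow $s$-subgroup $O/M$. Note that $O\leq K$. Put $R=Q\cap K$. Then $Q/R\cong A$ as $G$-modules, and $q\nmid|K:R|$.

We claim that there are $1\neq\mu\in\widehat V$ and $z\in Q_\mu\setminus K$ such that
\begin{equation}\label{eq:central}
[z,Q_\mu]\leq\ker\mu.
\end{equation}

Suppose first that $q\nmid|V|$. Take $\mu\neq1$ in an irreducible $Q/M$-submodule of $\widehat V$. As $Q/M$ is abelian, $Q_\mu$ is the kernel of the action on this submodule, and $Q/Q_\mu$ is cyclic. But $Q/R$ is not cyclic, because $n\geq3$. So $Q_\mu\not\leq K$. The group $Q_\mu/\ker\mu$ has a central $q'$-subgroup whose quotient is an abelian $q$-group, so it is abelian. Thus any $z\in Q_\mu\setminus K$ satisfies \eqref{eq:central}.

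Suppose now that $V$ is a $q$-group. We first show that $U$ centralizes $R/M$. By Lemma~\ref{lem:light}, an $s$-element $x\in G$ fixes every irreducible character of the $s'$-group $K/O$. Hence it fixes every conjugacy class of $K/O$. These classes have sizes prime to $s$, so $C_{K/O}(x)$ meets each of them. Therefore $C_{K/O}(x)=K/O$. It follows that $[R,U]\leq O\cap Q=M$.

Since $Q/L$ is a normal $q$-subgroup of $G/L$, it centralizes $V$. Fix any $1\neq\mu\in\widehat V$. Then $Q_\mu=Q$, and
\[
b(xM,yM)=\mu([x,y])
\]
is a $G_\mu$-invariant bimultiplicative form on $Q/M$. Choose $u\in G_\mu$ as in Lemma~\ref{lem:torus}. It centralizes $R/M$ and has no non-trivial fixed point on $Q/R$. By coprime action,
\[
Q/M=B\times R/M,\qquad\text{where } B=[Q/M,u].
\]
Moreover, $B\cong A$ as $\langle u\rangle$-modules. For $x\in Q/M$ and $y\in R/M$ we have $b(x^u,y)=b(x,y)$, so $b(B,R/M)=1$. Also $b(B,B)=1$, by Lemma~\ref{lem:torus}. Thus any $z$ with $1\neq zM\in B$ satisfies \eqref{eq:central}. This proves the claim.

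Let $\beta\in\Irr(R|\mu)$. It is induced from a character of $R_\mu/\ker\mu$, so $z$ fixes $\beta$ by \eqref{eq:central}. Hence $z$ permutes the irreducible constituents of $\beta^K$, preserving degrees and multiplicities. The orbits have size $1$ or $q$, since $z^q\in K$. Each constituent has degree a multiple of $\beta(1)$, and $\beta^K(1)/\beta(1)=|K:R|$ is prime to $q$. So $z$ fixes some constituent $\theta$. But $\theta$ is heavy by \eqref{eq:allheavy}, which contradicts Lemma~\ref{lem:heavy}.
\end{proof}

\begin{thm}\label{thm:main}
Let $N$ be a normal subgroup of a finite group $G$. Then every connected component of $\Gamma(G|N)$ has diameter at most three. This bound is best possible.
\end{thm}
\begin{proof}
A component of larger diameter contains two vertices at distance exactly four. This is excluded by Proposition~\ref{pro:solvable} if $N$ is solvable and contained in $G'$, and by Proposition~\ref{pro:reduction} otherwise. Example~\ref{exa:sharp} attains the bound.
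\end{proof}

\section{Characters of $\pi$-degree and of height zero}\label{sec:pi}
In this last section we also restrict the primes that may occur in the degrees. For a set of primes $\pi$, let $\Gamma_\pi(G|N)$ and $\Gamma_\pi(G)$ be the subgraphs of $\Gamma(G|N)$ and $\Gamma(G)$ induced on the $\pi$-numbers. By \cite{LMMS}, $\Gamma_\pi(G)$ has at most two components if $G$ is $\pi$-solvable.

\begin{convention}
Until the end of the proof of Theorem~\ref{thm:pi}, $G$ is $\pi$-separable and $N\leq G'$ is a solvable normal subgroup of $G$. Vertices and distances refer to $\Gamma_\pi(G|N)$.
\end{convention}

The following lemma is well known.

\begin{lem}\label{lem:up}
Let $X\trianglelefteq G$ and $\varphi\in\Irr(X)$. If $g(\varphi)$ is a $\pi$-number, then some member of $\Irr(G|\varphi)$ has $\pi$-degree.
\end{lem}
\begin{proof}
By the Clifford correspondence and \cite[Theorem 11.28]{CTFG}, we may assume that $X$ is central. The $\pi'$-part of the linear character $\varphi$ extends to $G$, by Lemma~\ref{lem:g} and the extension criterion. The $\pi$-part is a $G$-invariant $\pi$-special character. So it lies under a $\pi$-special character of $G$, which has $\pi$-degree \cite{Gaj}. The product of these two characters of $G$ is as required.
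\end{proof}

\begin{pro}\label{pro:link}
Let $\chi,\sigma\in\Irr(G|N)$ have $\pi$-degree. Let $(X/K_\chi,\lambda)$ and $(Y/K_\sigma,\mu)$ be bases of $\chi$ and $\sigma$, with $Y\leq K_\sigma K_\chi$. If the characteristic $q$ of $X/K_\chi$ does not divide $\sigma(1)$, then some vertex is divisible by both $m(\lambda)$ and $m(\mu)$.
\end{pro}
\begin{proof}
Write $K=K_\chi$. The chief factor $(Y\cap K)/(K_\sigma\cap K)$ is $G$-isomorphic to $Y/K_\sigma$. So $\nu=\mu_{Y\cap K}$ is non-trivial, and $m(\nu)=m(\mu)$. Choose $\theta\in\Irr(K|\nu)$ under $\sigma$. Then $g(\theta)$ is a $\pi$-number, it is prime to $q$, and it is divisible by $m(\mu)$. Let $\theta_0$ be as in Proposition~\ref{pro:product}. Both $G_\theta$ and $G_\lambda$ contain Hall $\pi'$-subgroups of $G$. After replacing $\lambda$ by a conjugate, so does $G_\theta\cap G_\lambda$.

Let $t\notin\pi$ be a prime, and let $P\leq G_\theta\cap G_\lambda$ be a Sylow $t$-subgroup of $G$. Then $\lambda$ extends to $XP$. If $t=q$, so does $\theta_0$. If $t\neq q$, let $\xi$ extend $\theta$ to $KP$. Then $(\xi^{XP})_X=\theta^X$ contains the $P$-invariant character $\theta_0$ exactly once, so again $\theta_0$ extends to $XP$.

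By Lemma~\ref{lem:g}, $g(\theta_0\lambda)$ is a $\pi$-number. The result follows from Proposition~\ref{pro:product} and Lemma~\ref{lem:up}.
\end{proof}

Note that $\sigma$ has a base with $Y\leq K_\sigma K_\chi$ whenever $K_\chi\not\leq K_\sigma$.

\begin{thm}\label{thm:pi}
Every connected component of $\Gamma_\pi(G|N)$ has diameter at most four.
\end{thm}
\begin{proof}
Suppose that $\chi_0(1),\dots,\chi_5(1)$ is a shortest path, with $\chi_i\in\Irr(G|N)$. Write $K_i=K_{\chi_i}$. We denote by $\lambda_i$ and $q_i$ the character and the characteristic of a base of $\chi_i$. By Corollary~\ref{cor:kernel}, $K_i\neq K_j$ if $|i-j|\geq2$. By Proposition~\ref{pro:link}, for every choice of base,
\begin{equation}\label{eq:divides}
q_i\mid\chi_j(1)\quad\text{if }K_i\not\leq K_j\text{ and }|i-j|\geq3.
\end{equation}

We may assume that $K_0\not\leq K_5$. Then $q_0$ divides $\chi_5(1)$, so it divides neither $\chi_2(1)$ nor $\chi_3(1)$. Thus $K_0<K_3$, by \eqref{eq:divides}. In turn, $q_3$ divides $\chi_0(1)$, so it divides neither $\chi_2(1)$ nor $\chi_5(1)$. Since $K_3\not\leq K_5$, Proposition~\ref{pro:link} shows that every $m(\lambda_3)$ divides a vertex at distance at most one from $\chi_5(1)$.

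Suppose that $K_0\not\leq K_2$. Choose a base of $\chi_2$ inside $K_2K_0\leq K_2K_3$. By Proposition~\ref{pro:link}, one vertex is divisible by $m(\lambda_0)$ and $m(\lambda_2)$, and one by $m(\lambda_2)$ and $m(\lambda_3)$. So $\chi_0(1)$ and $\chi_5(1)$ are at distance at most four, a contradiction.

Hence $K_0<K_2$, and $K_2\not\leq K_5$. By \eqref{eq:divides}, $q_2$ divides $\chi_5(1)$, so it divides neither $\chi_0(1)$ nor $\chi_3(1)$. Thus every $m(\lambda_2)$ divides a vertex at distance at most one from $\chi_0(1)$.

If $K_2=K_3$, choose bases on the same chief factor. Then $m(\lambda_2)$ and $m(\lambda_3)$ are not coprime. If $K_2\neq K_3$, then Proposition~\ref{pro:link} applies to $\chi_2$ and $\chi_3$ in some order. For suitable bases, it gives a vertex divisible by $m(\lambda_2)$ and $m(\lambda_3)$. In both cases we reach the same contradiction.
\end{proof}

\begin{cor}
Let $G$ be solvable, let $\pi$ be a set of primes, and let $B$ be a $p$-block of $G$. Then every connected component of $\Gamma_\pi(G)$ has diameter at most four. The same holds for the subgraph of $\Gamma(G)$ induced on the degrees of the non-linear height zero characters in $B$.
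\end{cor}
\begin{proof}
The first claim is Theorem~\ref{thm:pi} with $N=G'$. For the second, let $\theta\in\Irr(O_{p'}(G))$ be covered by $B$, so that $\Irr(B)\subseteq\Irr(G|\theta)$. If $g(\theta)>1$, then the graph is complete. Otherwise $\theta$ extends to a linear character of $G$, and $\Irr(B)=\Irr(G|\theta)$ by Fong's theorem \cite[Theorem 10.20]{Nav}. The height zero characters in $B$ are then those of $p'$-degree, and the graph is $\Gamma_{p'}(G/O_{p'}(G))$.
\end{proof}

\end{document}
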